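# Analytic vectors, masses and gauging in sphere quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sphere quantization uses a positive twisted trace to complete a quantized Higgs or Coulomb branch algebra to a Hilbert space. We establish analytic properties of this Hilbert space without assuming a Lagrangian or a localization formula. Our main estimate is that every twisted trace on a quantized cone with finitely many symplectic leaves grows at most like $C^n\sqrt{n!}$ in degree $n$. It implies that the complexified flavour group acts unitarily and that all operators of scaling dimension at most $1$ are essentially normal. This bound is sharp: we exhibit an operator of dimension $3/2$ with no normal extension. If the algebra is simple or the representation irreducible, mass-deformed correlation functions decay exponentially. Gauging a flavour torus then always converges, gives semi-definite traces which are meromorphic in the FI parameters, and decomposes the Hilbert space as a direct integral.

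## 1 Introduction

Our aim is to put the analysis of sphere quantization on a rigorous footing, for Lagrangian and non-Lagrangian theories alike. Gaiotto [1] proposed to quantize the Higgs branch of a 3d $\mathcal N=4$ SCFT by completing its protected algebra [2,3] in the norm given by sphere correlation functions. He also formulated several expectations about the result:

- the algebra acts by normal operators;
- the complexified flavour group acts unitarily;
- the trace is finite for all real masses and decays exponentially;
- gauging a torus gives traces which continue meromorphically in the FI parameters and decompose the Hilbert space.

Later work has concentrated on traces given by explicit integrals. Higgs branch traces of good or ugly gauge theories were constructed in [4], and shown to be positive at zero mass and FI parameters when the moment map is flat. Coulomb branch traces were constructed for quivers in [5] and for all conical theories in [6], which also obtains a meromorphic continuation in the abelian case. Positive traces on type A Kleinian singularities were classified in [7], and the Hilbert space for K-theoretic type A quivers was identified in [8].

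Here we start from an arbitrary positive trace. We disprove the first expectation, find the range of dimensions in which it does hold, and prove the other three under the hypotheses stated below.

We first fix notation. The algebra $A=\bigcup_n A_{\le n}$ is filtered by twice the scaling dimension, with $A_{\le0}=\mathbb C$ and $[A_{\le m},A_{\le n}]\subset A_{\le m+n-2}$. The Poisson algebra $A_{\rm cl}=\mathrm{gr}\,A$ has finitely many homogeneous generators $x_1,\dots,x_r$, of degrees $d_j>0$. It need not be reduced. We put $\mathcal M=\mathrm{Spec}\,A_{\rm cl}$ and assume throughout:

**(E)** At each point $p\in\mathcal M$ there are numbers $\lambda_i$ such that $d_j\,x_j(p)=\sum_i\lambda_i\{x_i,x_j\}(p)$ for all $j$.

This says that dilatations are tangent to the symplectic leaves, and it does not depend on the generators. It holds whenever there are finitely many leaves, since the connected group of dilatations must then preserve each of them. It therefore covers all conical symplectic singularities [9], including conical Coulomb branches [10]. It also covers Higgs branches of gauge theories, whose leaves are the orbit-type strata.

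### 1.1 The growth of twisted traces

Let $\gamma$ be a diagonalizable filtered automorphism of $A$. A *$\gamma$-twisted trace* is a linear functional with $\tau(ab)=\tau(\gamma(b)a)$. Choose generators $X_j\in A_{\le d_j}$ with symbols $x_j$ and $\gamma(X_j)=\epsilon_jX_j$. The *degree* of a word $X_{j_1}\cdots X_{j_k}$ is $d_{j_1}+\dots+d_{j_k}$.

**Theorem 1.** *There are constants $C$ and $n_0$ such that, for every $\gamma$-twisted trace $\tau$ and every word $w$ of degree $n$,*
$$|\tau(w)|\le K\,C^n\sqrt{n!}\,,$$
*where $K$ is the maximum of $|\tau|$ on words of degree less than $n_0$. The constants depend on $\gamma$ only through the set $\{j:\epsilon_j=1\}$ and an upper bound on $(1+|\epsilon_j|)/|1-\epsilon_j|$ for the other $j$.*

The case $K=0$ recovers the finite-dimensionality of the space of twisted traces [11,3]. The geometric input is the observation of Etingof and Schedler [11] that the symbols of Hamiltonian vector fields cut out the conormal bundles of the leaves. We turn it into an estimate in Appendix A.

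### 1.2 Flavour symmetries and normal operators

A *positive trace* is a $\rho^2$-twisted trace $\mathrm{Tr}$, for an anti-linear filtered automorphism $\rho$, such that $\langle a|b\rangle=\mathrm{Tr}\,\rho(a)b$ is positive definite. Let $\mathcal H$ be the completion of $A$. Write $L_a$ and $R_a$ for left and right multiplication, with domain $A$. These are the operators $a$ and $\tilde a$ of [1]. Their formal adjoints are
$$L_a^+=R_{\rho^{-1}(a)}\,,\qquad R_a^+=L_{\rho(a)}\,.\tag{1.1}$$

A *flavour symmetry* is an action of a compact connected group $F$ on $A$ whose derivative is $\mathrm{ad}\,\mu_x$, for a Lie algebra map $\mu:\mathfrak f_{\mathbb C}\to A_{\le2}$ with $\rho(\mu_x)=\mu_x$ for $x\in\mathfrak f$. Elements of $i\mathfrak f$ are called Hermitian.

**Theorem 2.** *Let $\mathrm{Tr}$ be a positive trace.*

*(i) For every flavour symmetry, the operators $L_{\mu_x}-R_{\rho(\mu_x)}$ integrate to a unitary representation $U$ of $F_{\mathbb C}$ on $\mathcal H$. Every vector in $A$ is analytic.*

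*(ii) If $\mathfrak l\subset A_{\le2}$ is a complex Lie subalgebra and $z$ is central in its enveloping algebra, then the closures of $L_z$ and $L_z^+$ are normal and adjoint to each other. This applies to every $z\in A_{\le2}$ and to all Casimirs of $F$.*

*(iii) For the free hypermultiplet there is an $a\in A_{\le3}$ such that $L_a$ has no normal extension, even in a larger Hilbert space.*

Part (i) does not follow from Harish-Chandra's integrability theorem, because the $F$-types of $A$ usually have infinite multiplicity. We prove (i) and (ii) in Section 2 and (iii) in Section 3.

### 1.3 Mass deformations

Theorem 2 gives a meaning to the expression $\mathrm{Tr}\,e^{2\pi\mu_m}a$ for every Hermitian $m$:
$$\mathrm{Tr}_m\,a:=\langle1|U_m|a\rangle\,,\qquad U_m:=U(e^{\pi m})\,.$$
For a torus $H\subset F$, put $\mathfrak h=i\,\mathrm{Lie}\,H$ and write $A=\bigoplus_bA^b$, where $[\mu_m,a]=(b\cdot m)a$ for $a\in A^b$. Choose the generators so that $X_j\in A^{b_j}$ and $\rho^2X_j=\epsilon_jX_j$.

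The *commutant* consists of the bounded operators $B$ with $\langle v|BDw\rangle=\langle D^+v|Bw\rangle$ for all $v,w\in A$ and all $D=L_a,R_a$. The representation is *irreducible* if the commutant consists of scalars, as is asserted for SCFTs in [1]. Some of our results use the following hypothesis.

**(S)** No non-zero element of $\mathfrak f$ acts trivially on $A$, and either $A$ is simple or the representation is irreducible.

**Theorem 3.** *Let $\mathrm{Tr}$ be a positive trace with flavour symmetry $F$.*

*(i) For Hermitian $m$, $\mathrm{Tr}_m$ is a trace twisted by $e^{-2\pi\,\mathrm{ad}\mu_m}\rho^2$. As a function of $m\in\mathfrak h$, it extends holomorphically to a tube around $\mathfrak h$. It continues further along every path in $\mathfrak h_{\mathbb C}$ which starts in $\mathfrak h$ and avoids the hyperplanes $e^{2\pi b_j\cdot m}=\epsilon_j$ with $b_j\ne0$.*

*(ii) Assume (S). There is a $\kappa>0$ such that, for all $a,c\in A$,*
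$$|\langle c|U(k\,e^{\pi m}k')|a\rangle|\le K_{a,c}\,e^{-\kappa|m|}\qquad(k,k'\in F,\ m\in i\mathfrak f)\,.$$

The proof is in Section 4.

### 1.4 Gauging and quantum FI parameters

Gauging $H$ with FI parameter $t\in\mathfrak h^*_{\mathbb C}$ replaces $A$ by $A_t=A^0/(\mu_\xi-i\,t\cdot\xi:\xi\in\mathfrak h)$. The localization formula is
$$\mathrm{Tr}^t\,y=\int_{\mathfrak h}dm\;e^{-2\pi i\,m\cdot t}\,\mathrm{Tr}_m\,y\,,\qquad y\in A^0\,.\tag{1.2}$$

**Theorem 4.** *Let $\mathrm{Tr}$ be a positive trace satisfying (S), and let $H\subset F$ be any torus.*

*(i) The integral (1.2) converges in a tube around real $t$ and defines a $\rho^2$-twisted trace on $A_t$.*

*(ii) It continues meromorphically to all $t$. There are finitely many integral vectors $\xi_k\in\mathfrak h$ and finite sets $Z_k\subset\mathbb C$, depending only on $A$ and $\mu$, such that all poles lie on the hyperplanes $i\,t\cdot\xi_k\in Z_k+\mathbb Z$.*

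*(iii) For $a\in A^b$ and $c\in A^{-b}$, the function $\mathrm{Tr}^t(ca)$ is regular for $\mathrm{Im}\,t\in[0,1]\,b$, and*
$$\mathrm{Tr}^{t+ib/2}(ca)=\mathrm{Tr}^{t-ib/2}(\rho^2(a)c)\,.$$

*(iv) For every real $t$, the form $\langle c|a\rangle_{b,t}=\mathrm{Tr}^{t+ib/2}(\rho(c)a)$ on $A^b$ is positive semi-definite. Its separated completion $\mathcal H_{b,t}$ carries an action of $A_{t-ib/2}\otimes A^{\rm op}_{t+ib/2}$, and*
$$\mathcal H=\bigoplus_b\int^\oplus_{\mathfrak h^*}dt\;\mathcal H_{b,t}\,.$$

This proves the abelian spectral decomposition of Analytic Symplectic Duality [1] for every theory satisfying our hypotheses. For non-abelian groups we obtain a gluing theorem.

**Theorem 5.** *Let $A_1$ and $A_2$ carry positive traces with flavour symmetry $G$. Suppose that the matrix coefficients between vectors of $A_i$ are square-integrable on $G_{\mathbb C}$, for $i=1,2$. Put $A=A_1\otimes A_2$. Then*
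$$a\mapsto\int_{G_{\mathbb C}}dg\,\langle1|U(g)|a\rangle\tag{1.3}$$
*converges and is a positive semi-definite twisted trace on $A^G/(A\mu)^G$. In particular, this holds for the diagonal gauging of $N$ copies of any theory satisfying (S), once $N$ is large enough.*

Theorems 4 and 5 are proved in Section 5.

## 2 Higgs branch operators and analytic vectors

Fix a positive trace. In this section $C$ denotes constants which may change from line to line.

The trace property gives $\mathrm{Tr}\circ\rho^2=\mathrm{Tr}$, so $\rho^2$ is unitary on each finite-dimensional space $A_{\le n}$. It is therefore diagonalizable, and Theorem 1 applies.

If $w$ is a word of degree at most $n$, then $\rho(w)w$ is a combination of words of degree at most $2n$ whose coefficients have absolute sum at most $C^n$. Since $(2n)!\le4^nn!^2$, Theorem 1 gives
$$\|w\|\le K\,C^n\sqrt{n!}\,.\tag{2.1}$$
Now let each of $D_1,\dots,D_k$ be an $L_a$ or an $R_a$, with $a$ in a fixed bounded subset of $A_{\le2}$. For $v\in A_{\le n}$, the vector $D_1\cdots D_kv$ is a combination of words of degree at most $n+2k$, with coefficients of absolute sum at most $K_vC^k$. Using $(n+2k)!\le2^{n+4k}\,n!\,k!^2$, we get
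$$\|D_1\cdots D_k\,v\|\le K_v\,C^k\,k!\,,\tag{2.2}$$
with $C$ independent of $v$.

### 2.1 Integrating the Lie algebra

The space $A_{\le2}$ is a finite-dimensional Lie algebra. By (1.1), the map
$$D(a)=L_a-R_{\rho^{-1}(a)}$$
is a representation of the underlying real Lie algebra by skew-symmetric operators.

We use Nelson's theorem [12] in the following form. Suppose a finite-dimensional real Lie algebra acts by skew-symmetric operators on a dense invariant domain, and (2.2) holds there. Then the action integrates uniquely to a unitary representation of the simply connected group, and the vectors of the domain are analytic.

Applied to $D\circ\mu$, this gives a unitary representation of the universal cover of $F_{\mathbb C}$. For $x\in\mathfrak f$ we have $D(\mu_x)=\mathrm{ad}\,\mu_x$, which integrates to the given action of $F$ on each $A_{\le n}$. The inclusion $F\subset F_{\mathbb C}$ is an isomorphism on fundamental groups, so the representation descends to $F_{\mathbb C}$. This proves Theorem 2(i).

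### 2.2 Normal operators

Integrate $D|_{\mathfrak l}$ in the same way, and let $\mathcal H^\infty$ be the Fréchet space of smooth vectors. We need two standard facts about unitary representations of connected Lie groups.

- A group-invariant subspace of $\mathcal H^\infty$ which is dense in $\mathcal H$ is dense in $\mathcal H^\infty$ [13].
- A central element of the complexified enveloping algebra acts on $\mathcal H^\infty$ by an operator with normal closure. The adjoint is the closure of the formal adjoint ([14]; see [15, §10.2]).

By (2.2), the series $\sum_kD(x)^kv/k!$ converges in $\mathcal H^\infty$ for all $v\in A$ and all $x$ in a neighbourhood of $0$ independent of $v$. The closure of $A$ in $\mathcal H^\infty$ is thus invariant under a neighbourhood of the identity, and hence under the group. By the first fact, $A$ is dense in $\mathcal H^\infty$.

The complexification of the real Lie algebra $\mathfrak l$ is $\mathfrak l\oplus\bar{\mathfrak l}$. The first summand acts by $\frac12(D(x)-iD(ix))=L_x$. So $L_z$ is the action of a central element, and the second fact proves Theorem 2(ii). For a single $z\in A_{\le2}$, take $\mathfrak l=\mathbb Cz$.

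### 2.3 The commutant

If $B$ is in the commutant, (1.1) shows that $\tau_B(a)=\langle1|B|a\rangle$ is a $\rho^2$-twisted trace and that $\langle c|B|a\rangle=\tau_B(\rho(c)a)$. The commutant therefore embeds in the finite-dimensional space of twisted traces. In particular, the representation is irreducible whenever the twisted trace is unique up to scale.

## 3 Examples

### 3.1 The free hypermultiplet

Let $A$ be the Weyl algebra, with $[P,X]=1$, $\rho(X)=P$ and $\rho(P)=-X$. As in [1], $\mathcal H=L^2(\mathbb C)$, with $L_X=z$, $L_P=\partial_z$ and $|1\rangle=e^{-|z|^2}$. We have $\mathrm{Tr}\,P^kX^k=k!/2^k$, so the factor $\sqrt{n!}$ in Theorem 1 cannot be improved.

We now prove Theorem 2(iii) for
$$a=X^2P+\theta X\,,\qquad\theta=\tfrac14\,.$$
The mechanism is Nelson's example of translations on a branched cover [12], in its Aharonov–Bohm form [16].

In the coordinate $w=1/z$,
$$L_a=-\partial_w+\frac\theta w\,,\qquad L_a^+=\partial_{\bar w}+\frac{\theta-2}{\bar w}\,.$$
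For any local branch of $\chi=w^\theta\bar w^{2-\theta}$, we get
$$(sL_a-\bar sL_a^+)(\chi\phi)=-\chi\,(s\partial_w+\bar s\partial_{\bar w})\phi\,.\tag{3.1}$$

Suppose that $N$ is a normal extension of $L_a$ in a Hilbert space containing $\mathcal H$. For $v\in A$, the projection of $N^*v$ to $\mathcal H$ is $L_a^+v$. Moreover $\|N^*v\|=\|L_av\|=\|L_a^+v\|$, because $L_a$ and $L_a^+$ commute. Hence $N^*v=L_a^+v$.

The space $A$ is spanned by Hermite functions, so it is dense in Schwartz space. As $N$ and $N^*$ are closed, they agree with the two differential operators on $C_c^\infty(\mathbb C^*)$.

The spectral theorem defines a unitary representation $W(s)=\exp(sN-\bar sN^*)$ of $(\mathbb C,+)$. Let $\phi$ be a bump function supported in a disc which avoids $w=0$ when translated along the segment $[0,s]$. Put $\psi_u=\chi(w)\phi(w-us)$ for $0\le u\le 1$, continuing the branch of $\chi$. By (3.1), $W(-us)\psi_u$ has zero derivative, so $W(s)\psi_0=\psi_1$.

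Take a disc of radius $\frac12$ and move its centre around the square with vertices $\pm1\pm i$. The four translations sum to zero, so the product of the four operators $W(s)$ is the identity. But $\chi$ returns multiplied by $e^{4\pi i\theta}=-1$. This is a contradiction.

### 3.2 Reading decay rates from the algebra

The proof of Theorem 3 rests on relations which express a polynomial in $\mu$ through products ending in a positively charged operator. Two known cases show how these control the decay.

For the free hypermultiplet, $\mu=XP+\frac12$ and the relation is $\mu+\frac12=PX$. Its root $-\frac12$ matches the decay of $\mathrm{Tr}_m1=1/\cosh\pi m$ and the pole of $\mathrm{Tr}^t1=1/\cosh\pi t$ at $it=-\frac12$.

For $T[SU(2)]$ with FI parameter $s$, the algebra is a quotient of $U(\mathfrak{sl}_2)$. With $\mu=h$, the relation is $(h+1)^2+s^2=-4fe$. Its roots $-1\pm is$ match the leading exponents at $m\to+\infty$ of the normalized character [1]
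$$\mathrm{Tr}_m1=\frac{\sin2\pi ms}{s\sinh2\pi m}\,.$$

### 3.3 A cone which violates (E)

Take $A=\mathbb C[x]$, with $x$ of degree $2$ and $\rho(x)=x$. The log-normal moments $\mathrm{Tr}\,x^k=e^{k^2/2}$ define a positive trace which violates the bound of Theorem 1. This moment problem is indeterminate, so $L_x$ is not essentially self-adjoint and Theorem 2(ii) fails too. Hypothesis (E) therefore cannot simply be dropped.

## 4 Mass deformations

Fix a torus $H\subset F$. For $m\in\mathfrak h$ we have $\rho(\mu_m)=-\mu_m$. Thus $\rho(A^b)=A^{-b}$, and $U_m=\exp\pi(L_{\mu_m}+R_{\mu_m})$. For $a\in A^b$ and $v,w\in A$,
$$\langle v|U_mL_aw\rangle=e^{\pi b\cdot m}\langle L_a^+v|U_mw\rangle\,,\qquad\langle v|U_mR_aw\rangle=e^{-\pi b\cdot m}\langle R_a^+v|U_mw\rangle\,.\tag{4.1}$$
Indeed, both sides of each identity are real-analytic on $\mathfrak h$, and the commutation relations show that their Taylor series at $0$ agree. Combining (4.1) with (1.1) gives
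$$\langle c|U_m|a\rangle=e^{\pi b\cdot m}\,\mathrm{Tr}_m(\rho(c)a)\qquad(a,c\in A^b)\,,\tag{4.2}$$
$$\mathrm{Tr}_m(ca)=e^{-2\pi b\cdot m}\,\mathrm{Tr}_m(\rho^2(a)c)\qquad(a\in A^b,\ c\in A)\,.\tag{4.3}$$
Every Hermitian element lies in some $\mathfrak h$, so (4.3) is the trace property in Theorem 3(i). It also gives $\partial_\xi\mathrm{Tr}_m\,a=2\pi\,\mathrm{Tr}_m(\mu_\xi a)$.

Since $U_m$ is unitary, (4.2) implies
$$|\mathrm{Tr}_m\,y|\le K_y\,e^{-\pi b\cdot m}\qquad(y\in A^{-b}A^b)\,.\tag{4.4}$$

Finally, the spectral theorem gives finite complex measures $\nu_{c,a}$ on $\mathfrak h^*$ with
$$\langle c|U_m|a\rangle=\int e^{2\pi i\,m\cdot t}\,d\nu_{c,a}(t)\,.$$
By (2.2), $\nu_{a,a}$ has a finite exponential moment, with an exponent independent of $a$.

### 4.1 Complex masses

By Cauchy–Schwarz, $\nu_{1,a}$ also has an exponential moment. Hence $\mathrm{Tr}_m\,a$ is holomorphic in a tube around $\mathfrak h$.

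For complex $m$, let $\gamma_m$ be the automorphism $X_j\mapsto\epsilon_je^{-2\pi b_j\cdot m}X_j$. Along a compact path avoiding the hyperplanes of Theorem 3(i), the set of generators fixed by $\gamma_m$ is constant, and the other eigenvalues stay bounded and away from $1$. The constants of Theorem 1 are therefore uniform along the path.

Consequently, if $\tau$ is any $\gamma_m$-twisted trace at a point of the path, the series
$$\tau'(a)=\sum_k\frac{(2\pi)^k}{k!}\,\tau(\mu_{m'}^k\,a)$$
converges for $m'$ in a ball whose radius is independent of $m$, $\tau$ and $a$. For $a\in A^b$ we have $a\,\mu_{m'}^k=(\mu_{m'}-b\cdot m')^ka$, which shows that $\tau'$ is $\gamma_{m+m'}$-twisted. At real $m$ and $\tau=\mathrm{Tr}_m$, this series is the Taylor expansion of $\mathrm{Tr}_{m+m'}$. Finitely many re-expansions continue $\mathrm{Tr}_m$ along the path. This proves Theorem 3(i).

### 4.2 The spectral measure does not charge hyperplanes

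From now on we assume (S). Fix $\xi\ne0$ in $\mathfrak h$ and $s\in\mathbb R$, and let $\Pi$ be the spectral projection of the hyperplane $t\cdot\xi=s$. By the mean ergodic theorem, $\Pi$ is the limit of the averages of $e^{-2\pi isu}U_{u\xi}$ over $u\in[0,u_0]$ as $u_0\to\infty$. It is also the limit of the averages over $[-u_0,0]$.

Let $D$ be $L_a$ or $R_a$, with $a\in A^b$.

- If $b\cdot\xi=0$, averaging (4.1) gives $\langle v|\Pi Dw\rangle=\langle D^+v|\Pi w\rangle$.
- If $b\cdot\xi\ne0$, both matrix elements in (4.1) are bounded in $u$. So one of them tends to zero as $u\to+\infty$, and the other as $u\to-\infty$. Hence $\langle v|\Pi Dw\rangle=0=\langle D^+v|\Pi w\rangle$.

Thus $\Pi$ lies in the commutant, and it annihilates the right ideal generated by the elements of non-zero $\xi$-charge. This ideal is two-sided: if $a$ is charged and $c$ is a weight vector, then either $c$ or $ca$ is charged. It is non-zero by (S).

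If $A$ is simple, the ideal is $A$ and $\Pi=0$. If the representation is irreducible, $\Pi$ is a scalar with non-zero kernel, so again $\Pi=0$. In both cases, every $\nu_{c,a}$ gives zero mass to every affine hyperplane.

### 4.3 Differential equations at large mass

We next follow the strategy used for the asymptotics of admissible representations [17]. The equations below are relations in the module of graded traces of [18]. Put $J(\xi)=\{j:b_j\cdot\xi>0\}$. The following lemma is proved in Appendix B.

**Lemma 6.** *For each non-zero $\xi\in\mathfrak h$ there is a non-zero polynomial $p$ such that*
$$p(\mu_\xi)=\sum_{j\in J(\xi)}c_jX_j\,,\qquad c_j\in A^{-b_j}\,.$$

Define $p_1=p$ and $p_{n+1}(x)=p(x)\prod_{j\in J(\xi)}p_n(x+b_j\cdot\xi)$. Since $X_j\,p_n(\mu_\xi+b_j\cdot\xi)=p_n(\mu_\xi)X_j$, we have
$$p_{n+1}(\mu_\xi)\in\sum_{j\in J(\xi)}c_j\,p_n(\mu_\xi)\,X_j\;\mathbb C[\mu_\xi]\,.$$
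Each $A^{-b}A^b$ is an ideal of $A^0$. By induction, $p_n(\mu_\xi)\in\sum_bA^{-b}A^b$, where $b$ runs over sums of $n$ weights $b_j$ with $j\in J(\xi)$.

The rational hyperplanes $b_j\cdot m=0$ cut $\mathfrak h\setminus\{0\}$ into finitely many faces. Choose an integral vector $\xi_k$ in each face. By (S) and the symmetry $b\to-b$, each $J(\xi_k)$ is non-empty. The function $\max_k\min_{j\in J(\xi_k)}b_j\cdot m$ is continuous and positive on the unit sphere, so it is at least $\delta|m|$ for some $\delta>0$.

Let $p_{k,n}$ be the polynomials attached to $\xi_k$, and let $Z_k$ be the set of roots of $p_{k,1}$. All roots of $p_{k,n}$ lie in $Z_k+\mathbb Z$. Put $Q_n(\mu)=\prod_kp_{k,n}(\mu_{\xi_k})$. For each $m$, apply (4.4) using the index $k$ which attains the maximum. This gives
$$|\mathrm{Tr}_m(y\,Q_n(\mu))|\le K_{y,n}\,e^{-\pi n\delta|m|}\qquad(y\in A^0,\ m\in\mathfrak h)\,.\tag{4.5}$$

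### 4.4 Exponential decay

Consider the family of complex hyperplanes $i\,t\cdot\xi_k\in Z_k+\frac12\mathbb Z$. Each has the form $t\cdot\xi_k=z$, and we call it real if $z$ is real. The family is a finite union of arithmetic progressions. So there is an $\eta>0$ such that no non-real member meets the tube $|\mathrm{Im}\,t|\le2\eta$.

Let $a,c\in A^b$. On $A^b$, right multiplication by $\mu_\xi$ acts in the spectral representation as $(it-b/2)\cdot\xi$. By (4.2),
$$\int e^{2\pi i\,m\cdot t}\,Q_n(it-b/2)\,d\nu_{c,a}(t)=e^{\pi b\cdot m}\,\mathrm{Tr}_m(\rho(c)a\,Q_n(\mu))\,.$$
By (4.5), the right side and all its derivatives are $O(e^{-\pi(n\delta-|b|)|m|})$. Choose $n$ with $n\delta-|b|>4\eta$. Then
$$Q_n(it-b/2)\,d\nu_{c,a}=f(t)\,dt\,,$$
where $f$ is holomorphic and rapidly decreasing on the tube $|\mathrm{Im}\,t|\le2\eta$.

By Section 4.2, $\nu_{c,a}$ gives no mass to the zeros of $Q_n(it-b/2)$. It therefore has the integrable density $f(t)/Q_n(it-b/2)$.

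This density has no pole along a real hyperplane. Otherwise, after cancelling common factors, the numerator would be non-zero at a generic real point of that hyperplane, and the density would not be integrable there. The density is thus holomorphic for $|\mathrm{Im}\,t|<2\eta$. By Cauchy's estimates, it is rapidly decreasing for $|\mathrm{Im}\,t|\le\eta$.

Shifting the contour by $i\eta\,m/|m|$ gives
$$|\langle c|U_m|a\rangle|\le K_{a,c}\,e^{-\kappa|m|}\,,\qquad\kappa=2\pi\eta\,.\tag{4.6}$$
Matrix elements between different weights vanish, so (4.6) holds for all $a,c\in A$.

Finally, take $H$ to be a maximal torus. Every Hermitian $m$ is $F$-conjugate into $\mathfrak h$, and $F$ acts unitarily on each finite-dimensional $A_{\le n}$. So (4.6) proves Theorem 3(ii).

## 5 Gauging flavour symmetries

### 5.1 Abelian gauging

By (4.6), the integral (1.2) converges for $|\mathrm{Im}\,t|<\eta$. Integration by parts gives $\mathrm{Tr}^t(y\mu_\xi)=i(t\cdot\xi)\,\mathrm{Tr}^t\,y$. Together with (4.3) for $b=0$, this proves Theorem 4(i).

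It follows that
$$Q_n(it)\,\mathrm{Tr}^t\,y=\mathrm{Tr}^t(y\,Q_n(\mu))\,.$$
By (4.5), the right side is holomorphic for $|\mathrm{Im}\,t|<n\delta/2$. Letting $n\to\infty$ proves (ii).

For (iii), note that $\mathrm{Tr}_m(ca)$ and $e^{2\pi b\cdot m}\mathrm{Tr}_m(ca)=\mathrm{Tr}_m(\rho^2(a)c)$ are both $O(e^{-\kappa|m|})$. Taking weighted geometric means, the same holds for $e^{2\pi u\,b\cdot m}\mathrm{Tr}_m(ca)$ with $0\le u\le1$. So the integral (1.2) converges near the stated strip. The Fourier transform of (4.3) gives the required identity.

For (iv), equation (4.2) shows that $\langle c|a\rangle_{b,t}$ is the density of $\nu_{c,a}$. It is continuous and $\nu_{a,a}$ is a positive measure, so the form is semi-definite at every real $t$.

The adjoint relations (1.1) hold for this form when the multiplying element lies in $A^0$. Left and right multiplication by $A^0$ therefore preserve its radical. The moment map acts as $it+b/2$ from the left and as $it-b/2$ from the right, which gives the stated action.

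The identity $\langle c|a\rangle=\int dt\,\langle c|a\rangle_{b,t}$ embeds the closure of $A^b$ isometrically in $\int^\oplus dt\,\mathcal H_{b,t}$. The image contains $q(t)[a]$ for every polynomial $q$ and every $a\in A^b$, because $L_\mu+R_\mu$ acts as $2it$. Polynomials are dense in $L^2(\nu_{a,a})$, since this measure has an exponential moment. So the image contains $\phi(t)[a]$ for every bounded measurable $\phi$. These sections span a dense subspace, and the embedding is onto. This proves Theorem 4.

### 5.2 Non-abelian gluing

In Theorem 5 we have $U=U_1\otimes U_2$. All matrix coefficients between vectors of $A$ are integrable, by Cauchy–Schwarz.

For $c\in A^G$, the operators $L_c$ and $R_c$ commute with the Lie algebra action. By analyticity, they can be moved across $U(g)$ in matrix elements, as in (4.1). It follows from (1.1) that (1.3) is a twisted trace on $A^G$.

This trace vanishes on $(A\mu)^G$. Indeed, $R_{\mu_x}$ is a complex combination of Lie algebra generators, and an integrable invariant derivative of an integrable function has zero Haar integral. In polar coordinates, (1.3) is a positive multiple of the localization formula
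$$\int_{\mathfrak h}dm\prod_{\alpha>0}\sinh^2(\pi\alpha\cdot m)\,\mathrm{Tr}_m\,a\,.$$

For $a=\sum_iv_i\otimes w_i\in A^G$, the value of (1.3) on $\rho(a)a$ is
$$\int dg\,\langle a|U(g)|a\rangle=\int dg\sum_{i,j}\Phi_{ij}(g)\,\overline{\Psi_{ij}(g)}\,,$$
where $\Phi_{ij}=\langle v_i|U_1(g)|v_j\rangle$ and $\Psi_{ij}=\overline{\langle w_i|U_2(g)|w_j\rangle}$.

Both $\Phi$ and $\Psi$ are continuous, square-integrable, matrix-valued positive definite functions. On a unimodular group, the $L^2$ inner product of two such functions is non-negative. This is Godement's theorem [19], in the matrix form due to He [20]. Averages of this kind are familiar from the theory of theta lifts [21].

Finally, by Theorem 3(ii), the matrix coefficients of $N'$ copies of a theory are $O(e^{-N'\kappa|m|})$. The Haar density grows only exponentially, so they are square-integrable for large $N'$. Splitting $N$ copies into two such blocks completes the proof of Theorem 5.

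## 6 Open questions and future directions

Our results take one positive trace as input, and they leave several questions open.

1. Theorem 3 locates the possible singularities in the mass. We have not shown that they are poles rather than branch points.
2. The gauged traces are shown to be semi-definite. They are positive on the quotient by their radical, but we have not determined that ideal. Non-abelian gauging outside the range of Theorem 5 also needs a new argument for a general input trace.
3. Theorem 4 makes the residues in the FI parameters well defined for every torus gauging satisfying (S). It does not settle the conjecture of [1] that the leading residues are semi-definite.
4. It would be useful to know which operators of dimension greater than $1$ are essentially normal, beyond those in Theorem 2(ii). Similar questions arise in the analytic Langlands correspondence [22].

## Appendix A. Proof of the growth estimate

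Write $A_{\rm cl}=S/I$, with $S=\mathbb C[x_1,\dots,x_r]$. A word is *ordered* if its indices are non-decreasing. For $q\in S$, let $q(X)$ be the corresponding combination of ordered words, and put $\hat\tau(q)=\tau(q(X))$. Ordered words of degree at most $n$ span $A_{\le n}$.

Fix homogeneous $\pi_{ij}\in S$ representing $\{x_i,x_j\}$. Then
$$[X_i,X_j]=\pi_{ij}(X)+(\text{words of degree}\le d_i+d_j-3)\,.\tag{A.1}$$
Let $c$ bound the lengths of the words on the right.

The *defect* of a word is the least number of letters whose removal leaves an ordered word. Let $M(n,s)$ be the maximum of $|\tau|$ on words of degree at most $n$ and defect at most $s$, with $M(n,s)=0$ for $n<0$. Below, $C$ denotes constants independent of $n$, $s$ and $\tau$.

### A.1 Reordering

Let $w$ have degree at most $n$ and defect at most $s$, with $s\ge1$. Mark at most $s$ letters whose removal leaves an ordered word. Move one marked letter to its correct place among the unmarked ones. This takes at most $n$ transpositions and gives a word of defect at most $s-1$.

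Each transposition produces a term $u[X_i,X_j]u'$. By (A.1), this is a bounded combination of words of degree at most $n-2$ and defect at most $s+c$. Therefore
$$M(n,s)\le M(n,s-1)+C\,n\,M(n-2,s+c)\,.\tag{A.2}$$
Iterating, the ordered rearrangement $w^{\rm ord}$ satisfies
$$|\tau(w)-\tau(w^{\rm ord})|\le C\,s\,n\,M(n-2,s+c)\,.\tag{A.3}$$

### A.2 Approximate Ward identities

Let $\mathcal P$ consist of a finite set of homogeneous generators of $I$, together with the $x_i$ for which $\epsilon_i\ne1$. For $\epsilon_i=1$, put $V_i=\sum_j\pi_{ij}\partial_j$. For a sufficiently large constant $s_0$, depending only on these choices, define
$$\Delta_n=n\,M(n-2,s_0)+M(n-1,s_0)\,.$$
We claim that, for $n\ge1$ and every monomial $x^\beta$,
$$|\hat\tau(q\,x^\beta)|\le C\,\Delta_n\qquad(q\in\mathcal P,\ \deg q\,x^\beta=n)\,,\tag{A.4}$$
$$|\hat\tau(V_i\,x^\beta)|\le C\,n\,\Delta_n\qquad(\deg x^\beta=n+2-d_i)\,.\tag{A.5}$$

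If $q\in I$, then $q(X)$ lies in $A_{\le\deg q-1}$. So $q(X)X^\beta$ is a bounded combination of words of degree at most $n-1$ and bounded defect. By (A.3), its trace differs from $\hat\tau(qx^\beta)$ by at most $C\Delta_n$. This gives (A.4) for these $q$.

If $q=x_i$ with $\epsilon_i\ne1$, use $\tau(X^\beta X_i)=\epsilon_i\tau(X_iX^\beta)$. Both words have defect at most $1$, so (A.3) gives
$$|1-\epsilon_i|\,|\hat\tau(x_ix^\beta)|\le C(1+|\epsilon_i|)\,\Delta_n\,.$$
This is the only place where the values of the $\epsilon_i$ enter the constants.

If $\epsilon_i=1$, then $\tau([X_i,X^\beta])=0$. The Leibniz rule expands the commutator into at most $n+1$ terms $u[X_i,X_j]u'$. Substitute (A.1) into each. The lower-degree words contribute at most $C\Delta_n$ per term. Ordering $u\,\pi_{ij}(X)\,u'$ costs at most $C\Delta_n$ per term, by (A.3). The ordered terms add up to $(V_ix^\beta)(X)$, which proves (A.5).

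### A.3 The Euler operator

Let $p\in\mathcal M$ be a point where $x_i(p)=0$ whenever $\epsilon_i\ne1$. Every $\gamma$-eigenvector in $A_{\rm cl}$ with eigenvalue different from $1$ vanishes at $p$. In particular, $\{x_i,x_j\}(p)=0$ unless $\epsilon_i\epsilon_j=1$.

The identity (E) therefore remains true when its sum is restricted to $\epsilon_i=1$. For $\epsilon_j=1$ the omitted terms vanish. For $\epsilon_j\ne1$ both the left side and the retained terms vanish.

Introduce cotangent variables $\zeta_j$ of degree $-d_j$. We have just shown that $e=\sum_jd_jx_j\zeta_j$ vanishes on the common zeros of $\mathcal P$ and of the $v_i=\sum_j\pi_{ij}\zeta_j$ with $\epsilon_i=1$. The Nullstellensatz gives
$$e^k=\sum_iv_i\,g_i+\sum_{q\in\mathcal P}q\,h_q$$
for some $k\ge1$. Taking homogeneous components, we may assume that each product has degree $0$, that $g_i$ has order $k-1$ in $\zeta$, and that $h_q$ has order $k$.

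Lift this to an identity of degree-preserving differential operators on $S$:
$$\mathcal E^k=\sum_iV_i\,G_i+\sum_{q\in\mathcal P}q\,H_q+G_0\,,\qquad\mathcal E=\sum_jd_jx_j\partial_j\,.\tag{A.6}$$
Here the $H_q$ have order at most $k$, while the $G_i$ and $G_0$ have order at most $k-1$.

A fixed operator of order $l$ maps a monomial of degree $n\ge1$ to a combination of monomials whose coefficients have absolute sum at most $Cn^l$. Apply (A.6) to a monomial $x^\alpha$ of degree $n$, and then apply $\hat\tau$. By (A.4) and (A.5),
$$n^k\,|\hat\tau(x^\alpha)|\le C\,n^k\Delta_n+C\,n^{k-1}M(n,0)\,.$$
On ordered words of lower degree, $|\tau|$ is at most $M(n-1,0)\le\Delta_n$. For large $n$, the last term can be absorbed on the left. So there is an $n_0\ge2$ such that
$$M(n,0)\le C\,\Delta_n\qquad(n\ge n_0)\,.\tag{A.7}$$

### A.4 Solving the recursion

We show that, for a large enough constant $\Lambda\ge1$,
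$$M(n,s)\le K\,2^s\Lambda^n\sqrt{n!}\,.\tag{A.8}$$
For $n<n_0$ this follows from the definition of $K$. For $n\ge n_0$ we use induction on $n$ and then on $s$, together with $n\sqrt{(n-2)!}\le\sqrt{2\,n!}$.

The inductive hypothesis gives $\Delta_n\le3K\,2^{s_0}\Lambda^{n-1}\sqrt{n!}$. By (A.7), the case $s=0$ follows if $\Lambda\ge3C\,2^{s_0}$. For $s\ge1$, (A.2) gives
$$M(n,s)\le K\,2^s\Lambda^n\sqrt{n!}\,\Big(\tfrac12+\sqrt2\,C\,2^c\Lambda^{-2}\Big)\,,$$
and the bracket is at most $1$ for large $\Lambda$.

A word of degree $n$ has defect at most $n$. So (A.8) proves Theorem 1, with $C=2\Lambda$. ∎

## Appendix B. Polynomial relations for moment maps

We first prove a commutative statement.

**Claim.** *Let $\mathcal R$ be a graded Poisson algebra, generated by finitely many elements of positive degree and satisfying (E). Then its Poisson centre is finite-dimensional.*

Condition (E) passes to quotients by homogeneous Poisson ideals. If the claim fails, Noetherian induction lets us assume that it fails for $\mathcal R$ and holds for every proper quotient of this kind.

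Choose a non-zero homogeneous central element $z$ of positive degree. At each point $p$, (E) gives
$$(\deg z)\,z(p)=\sum_i\lambda_i\{x_i,z\}(p)=0\,.$$
So $z$ is nilpotent. Both $(z)$ and $\mathrm{Ann}(z)$ are then non-zero homogeneous Poisson ideals, and both quotients have finite-dimensional centres.

A homogeneous central element of large degree must vanish in $\mathcal R/(z)$, so it has the form $zu$. Since $z\{x_i,u\}=0$ for all $i$, the element $u$ is central in $\mathcal R/\mathrm{Ann}(z)$. Its degree is large, so it vanishes there, and $zu=0$. This contradiction proves the claim.

We now prove Lemma 6. Let $A^{[q]}$ be the subspace of $\xi$-charge $q$, and put
$$\mathcal J=\sum_{q>0}A^{[-q]}A^{[q]}\,,\qquad\mathcal B=A^{[0]}/\mathcal J\,.$$
This is the Cartan subquotient familiar from category $\mathcal O$ [23].

Order the generators so that those with $j\in J(\xi)$ come last. An ordered word of positive charge must end with one of them. Hence $\mathcal J\subset\sum_{j\in J(\xi)}A\,X_j$.

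The Poisson algebra $\mathrm{gr}\,\mathcal B$ is a quotient of $A_{\rm cl}/(x_j:b_j\cdot\xi\ne0)$, with bracket induced from the neutral part of $A_{\rm cl}$. It is generated by the neutral $x_j$. Its points are points of $\mathcal M$ where all charged generators vanish. At such a point, the sum in (E) can be restricted to neutral generators, exactly as in Section A.3. So $\mathrm{gr}\,\mathcal B$ satisfies (E).

Symbols of central elements of $\mathcal B$ are Poisson central. By the claim, the centre of $\mathcal B$ is finite-dimensional. It contains $\mu_\xi$, so $p(\mu_\xi)\in\mathcal J$ for some non-zero polynomial $p$. Write $p(\mu_\xi)=\sum_{j\in J(\xi)}c_jX_j$ and project to $A^0$. This gives $c_j\in A^{-b_j}$. ∎
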